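\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\qed}{{\hfill$\blacksquare$}\medskip}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\coh}{\mathrm{coh}\,}

\begin{document}

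\title{Simple Elliptic Sections, Monodromy and\\ Quivers with Superpotential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which 3-dimensional Calabi-Yau singularities with a simple elliptic general hyperplane section come from a quiver with superpotential, in the sense that they have a non-commutative crepant resolution. This happens precisely when there is a crepant resolution of Reid's blow-up whose exceptional surface is rational, has only singularities of type $A$ and has a torsion free class group. No group action is assumed. As a by-product we find factorial isolated threefold singularities which have a non-commutative crepant resolution.
\end{abstract}

\section{Introduction.}\label{section:introduction}
Branes placed at a 3-dimensional Calabi-Yau singularity are expected to carry a quiver gauge theory. For toric singularities the quiver and its superpotential are given by a dimer model, and Stienstra \cite{S} showed that the same data compute Chow forms and principal $\mathcal{A}$-determinants. In this paper we ask how far the correspondence itself reaches when the torus is taken away. Its mathematical form is Van den Bergh's notion of a \emph{non-commutative crepant resolution} (NCCR) \cite{V1}; a completed NCCR of a threefold is Morita equivalent to the Jacobi algebra of a quiver with superpotential \cite{V2}. So the question is: \emph{which rational Gorenstein threefold singularities have an NCCR?}

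A commutative crepant resolution is necessary \cite{V1}. By Reid \cite{R} the general hyperplane section of the singularity is either Du Val or elliptic. In the Du Val case the necessary condition is also sufficient; see \cite{V3}. In the elliptic case NCCRs have been constructed for singularities with much symmetry, such as quotient singularities, toric singularities \cite{Bro} and cones over del Pezzo surfaces \cite{V1}. For cones over smooth del Pezzo surfaces all NCCRs have recently been described \cite{NV,Bo}. In the opposite direction, Dao \cite{D} proved that a factorial hypersurface singularity of dimension 3 has no NCCR, although it may have a crepant resolution.

We give a complete answer for the first class beyond the Du Val case: the singularities $(Z,z)$ whose general hyperplane section is \emph{simple elliptic}. They have a canonical crepant blow-up $Z_1\to Z$ with a del Pezzo surface $E_1$ as exceptional divisor. For a projective crepant resolution $X\to Z_1$ let $E$ be the preimage of $E_1$. Theorems \ref{thm:existence} and \ref{thm:necessity} together say:
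\begin{equation}\label{eq:main}
(Z,z)\textrm{ has an NCCR}\quad\Longleftrightarrow\quad
\left\{\begin{array}{l}
X\textrm{ exists and }E_1\textrm{ is rational,}\\
E\textrm{ has only singularities of type }A,\\
\Cl(E)\textrm{ is torsion free.}
\end{array}\right.
\end{equation}
The right-hand side does not depend on the choice of $X$, and when it holds $X$ carries a tilting bundle. The singularity need not be isolated or quasi-homogeneous.

The implication ``$\Leftarrow$'' is proved in Sections \ref{section:compatibility} and \ref{section:bundle}. It builds on the descent of exceptional collections to singular surfaces due to Kuznetsov \cite{Ku} and Karmazyn-Kuznetsov-Shinder \cite{KKS}; see also \cite{Ka,HPl,X}. Torsion in the class group was identified as an obstruction for surfaces in \cite{KKS}. We also use the ordering by slopes of Kuleshov-Orlov \cite{KO} and the universal extensions of Hille-Perling \cite{HP}.

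The implication ``$\Rightarrow$'' is proved in Section \ref{section:monodromy}. We deform a hyperplane section of the NCCR so that $E$ becomes smooth. The monodromy of the deformation permutes the nodes of the deformed quiver. Hence every Picard-Lefschetz reflection is a transposition, and this excludes the types $D$ and $E$. Galois actions play a similar role for del Pezzo surfaces over non-closed fields \cite{AB}.

In Section \ref{section:example} we list the outcome for equations with a cubic leading term. We also show that Dao's theorem does not extend beyond hypersurfaces: there are factorial isolated singularities which have a quiver with three nodes. Hyperplane sections which are cusps or worse are not treated here; for these the general question remains open.

\section{The singularity and associated surfaces.}\label{section:surfaces}
Let $Z$ be an affine complex threefold with rational Gorenstein singularities and $z\in Z$ a closed point. We freely replace $Z$ by an affine \'etale neighbourhood of $z$. \emph{The following condition is in force in the whole paper.}

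\begin{condition}\label{condition Z}
For a general element $t$ of the maximal ideal of $z$ the surface $\{t=0\}$ has a simple elliptic singularity at $z$; i.e. it is normal and the exceptional set of its minimal resolution $S$ is a smooth elliptic curve $C$.
\end{condition}

Let $-d$ be the self-intersection of $C$ on $S$. Let $Z_1\to Z$ be the blow-up of $z$ if $d\geq 3$, and the weighted blow-up with weights $(2,1,1,1)$ or $(3,2,1,1)$ if $d=2$ or $d=1$. By Reid's theorem (\cite{R} \S2, \cite{KM} \S5.3) this morphism is crepant, $Z_1$ has canonical Gorenstein singularities, the exceptional divisor $E_1$ is Cartier, $-E_1$ is relatively ample, and the strict transform of $\{t=0\}$ is the corresponding blow-up of that surface. In our case this gives
\begin{equation}\label{eq:divt}
\mathrm{div}(t)=E_1+S\,,\qquad E_1\cap S=C\quad\textrm{(as schemes)}.
\end{equation}
By adjunction $C$ is an ample anticanonical divisor on $E_1$, with self-intersection $d$. As $C$ is smooth, the Gorenstein surface $E_1$ has finitely many singular points and is normal. By \cite{HW} it is either a rational surface with Du Val singularities or a cone over an elliptic curve.

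Suppose that $E_1$ is rational and that $X\to Z_1$ is a projective crepant resolution. This is an isomorphism near $S$. Let $E$ be the pull-back of $E_1$. By inversion of adjunction the pair $(Z_1,E_1)$ is purely log terminal, hence so is its crepant pull-back $(X,E)$, and $E$ is the strict transform of $E_1$ and is normal (\cite{KM} 5.50, 5.51). Thus $E\to E_1$ is a crepant partial resolution. The minimal resolution
$$
\pi:\tE\longrightarrow E
$$
is a weak del Pezzo surface of degree $d$. On both surfaces we write $\omega=\cO(-C)$ for the canonical bundle. The conormal bundle of $E$ in $X$ is $\omega^{-1}$. Let $J$ be the set of $(-2)$-curves contracted by $\pi$. Then $\Cl(E)=\Pic(\tE)/\ZZ J$.

\begin{condition}\label{condition E}
$E_1$ is rational and $X\to Z_1$ is a projective crepant resolution such that
\begin{enumerate}
\item every singular point of $E$ is of type $A$;
\item the group $\Cl(E)$ is torsion free.
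\end{enumerate}
\end{condition}

\section{Quivers and tilting complexes.}\label{section:tilting}
An NCCR of $Z=\Spec R$ is an algebra $\End_R(M)$, with $M\neq0$ a reflexive $R$-module, which has finite global dimension and is a maximal Cohen-Macaulay $R$-module. We say that $(Z,z)$ has an NCCR if some affine \'etale neighbourhood of $z$ has one. The nodes of its quiver are the simple modules supported at $z$.

A perfect complex $T$ on a noetherian scheme $Y$ is \emph{tilting} if $\Ext^i(T,T)=0$ for $i\neq 0$ and $\RHom(T,F)\neq0$ for every non-zero $F$ in the quasi-coherent derived category. If $Y$ is proper over a noetherian ring $A$, then $\RHom(T,-)$ is an $A$-linear equivalence from $D^b(\coh Y)$ to the bounded derived category of finitely generated $\End(T)$-modules \cite{KK}. We need two known facts; see also \cite{V3} \S2.
\begin{itemize}
\item[(F1)] If $Z$ has an NCCR $\Lambda$, then $Z$ has a projective crepant resolution, and every such resolution is $R$-linearly derived equivalent to $\Lambda$ (\cite{V1} Theorem 6.3.1 and \cite{Bri}).
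\item[(F2)] If $T$ is a tilting complex on a projective crepant resolution of $Z$, then $\End(T)$ is an NCCR (\cite{IW} Theorem 1.5).
\end{itemize}
The following standard criterion will be used twice.

\begin{proposition}\label{prop:generation}
Let $Y$ be proper over a noetherian $\CC$-algebra and let $T$ be a perfect complex with $\Ext^i(T,T)=0$ for $i\neq0$. If $\RHom(T,F)\neq0$ for all non-zero $F\in D^-(\coh Y)$, then $T$ is tilting.
\end{proposition}
\proof
Put $\Gamma=\End(T)$. Let $F$ be perfect and let $Q$ be a bounded above complex of finitely generated free $\Gamma$-modules representing $\RHom(T,F)$. The cone of the evaluation map $Q\otimes^L_\Gamma T\to F$ lies in $D^-(\coh Y)$ and is killed by $\RHom(T,-)$. So this map is an isomorphism. Since $F$ is perfect, it has no non-zero maps to complexes concentrated in sufficiently negative degrees. Therefore $F$ is a direct summand of $Q^{\geq -m}\otimes^L_\Gamma T$ for large $m$. Thus the thick subcategory generated by $T$ contains all perfect complexes, and these generate the quasi-coherent derived category.
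\qed

\section{Compatibility of exceptional collections and $J$.}\label{section:compatibility}
For $\Delta\in J$ set $N_\Delta:=\cO_\Delta(-1)$. Note that $N_\Delta\otimes\omega\simeq N_\Delta$.

\begin{definition}\label{def:compatible}
A full exceptional collection $(B_1,\ldots,B_r)$ of vector bundles on $\tE$ is \emph{compatible with $J$} if for every $\Delta\in J$ there is an index $j$ and an exact sequence
\begin{equation}\label{eq:link}
0\longrightarrow B_j\longrightarrow B_{j+1}\longrightarrow N_\Delta\longrightarrow0\,.
\end{equation}
We then say that $\Delta$ \emph{links} $j$ and $j+1$. The \emph{blocks} of the collection are the maximal strings of consecutively linked bundles; a block may consist of one bundle.
\end{definition}

This is a variant of adherence in \cite{KKS}. From (\ref{eq:link}) and semiorthogonality one reads off $\RHom(B_i,N_\Delta)$ for $i\geq j+1$ and $\RHom(N_\Delta,B_i)$ for $i\leq j$. Serre duality gives the remaining cases:
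\begin{eqnarray}
\label{eq:orth}
&&\RHom(B_i,N_\Delta)=\RHom(N_\Delta,B_i)=0\qquad\textrm{for }i\neq j,\,j+1\,,\\
\label{eq:nonorth}
&&\RHom(B_j,N_\Delta)=\CC[-1]\,,\qquad\RHom(B_{j+1},N_\Delta)=\CC\,.
\end{eqnarray}

\begin{proposition}\label{prop:compatible}
If Condition \ref{condition E} holds, $\tE$ has a collection compatible with $J$.
\end{proposition}
\proof
If $\tE$ is $\PP^2$, $\FF_0$ or $\FF_2$, we use the first or second collection in (\ref{eq:list}) below. If $\tE=\FF_1$, then $J$ is empty and any full exceptional collection of line bundles will do. So let $n:=9-d\geq2$.

\emph{A marking.} The roots, i.e. the classes $\alpha\in\Pic(\tE)$ with $\alpha^2=-2$ and $\alpha\cdot C=0$, form a finite root system. Let $H$ be the pull-back of an ample class on $E$, so general that the only roots orthogonal to $H$ lie in $\QQ J$. Since $\Cl(E)$ is torsion free, these roots lie in $\ZZ J$. Hence each of them is, up to sign, a sum of elements of $J$. Call a root $\alpha$ positive if $H\cdot\alpha>0$ or if $\alpha$ is a sum of elements of $J$. This is a system of positive roots in which all effective roots are positive and all elements of $J$ are simple. The Weyl group is transitive on such systems. So there is an orthogonal basis $\ell,e_1,\ldots,e_n$ of $\Pic(\tE)$ with $\ell^2=1$, $e_i^2=-1$ and $C=3\ell-\sum e_i$, for which the simple roots are
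$$
\alpha_i=e_i-e_{i+1}\quad(1\leq i<n)\,,\qquad\alpha_0=\ell-e_1-e_2-e_3\quad(\textrm{if }n\geq3)\,.
$$

By Riemann-Roch $e_n$ is effective. As $C$ is nef and $C\cdot e_n=1$, we can write $e_n=e+\beta$ with $e$ an irreducible curve and $\beta$ a sum of $(-2)$-curves. Since $e_n\cdot\alpha_i\geq0$ for all $i$, we have $e_n\cdot\beta\geq0$. If $\beta\neq0$, then $e^2=-1-2e_n\cdot\beta+\beta^2\leq-3$, which is impossible on a weak del Pezzo surface. So $e_n$ is a $(-1)$-curve. After contracting it, the effective roots are again positive for the remaining basis, and we can repeat the argument. This gives blow-ups of points
$$
\tE=Y_n\longrightarrow Y_{n-1}\longrightarrow\cdots\longrightarrow Y_0=\PP^2
$$
with total exceptional classes $e_n,\ldots,e_1$.

\emph{Four surfaces.} The root $\alpha_3$ is adjacent to $\alpha_0$, $\alpha_2$ and $\alpha_4$. Since $J$ is of type $A$, one of these four roots is not in $J$ (or does not exist). We choose a contraction $\tE\to Y$ by the first of the following rules which applies.
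\begin{itemize}
\item If $\alpha_0\notin J$, take $Y=\PP^2$.
\item If $\alpha_2\notin J$, let $Y$ arise from $Y_2$ by contracting the $(-1)$-curve $\ell-e_1-e_2$. Then $Y$ is $\FF_0$ or $\FF_2$. We put $f_i=\ell-e_i$ for $i=1,2$. On $\FF_0$ these are the two rulings; on $\FF_2$ the fibre is $f_1$ and the negative section is $f_2-f_1$.
\item If $\alpha_3\notin J$, take $Y=Y_3$.
\item If $\alpha_4\notin J$, take $Y=Y_4$.
\end{itemize}
Let $g_1,\ldots,g_m$ be the total exceptional classes of $\tE\to Y$, in the order of blowing up. In the second case these are $\ell-e_1-e_2,e_3,\ldots,e_n$. By construction every element of $J$ is either some $g_i-g_{i+1}$ or a simple root pulled back from $Y$.

\emph{The collection.} We use two operations on full exceptional collections. \emph{Rotation} moves the first term to the end and tensors it with the anticanonical bundle. \emph{Augmentation} applies when the last term is a line bundle $L$: on an iterated blow-up with total exceptional classes $g_1,\ldots,g_m$ it replaces $L$ by $L(-g_1),\ldots,L(-g_m),L$. For one blow-up this is Orlov's decomposition followed by the left mutation of $\cO_{g_1}$ through $L$, and the general case follows by induction. On the four surfaces $Y$ we have the full exceptional collections
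\begin{equation}\label{eq:list}
\begin{array}{l}
\cO,\ \cO(\ell),\ \cO(2\ell)\,;\\[.5ex]
\cO,\ \cO(f_1),\ \cO(f_2),\ \cO(f_1+f_2)\,;\\[.5ex]
\cO,\ \cO(\ell-e_1),\ \cO(\ell-e_2),\ \cO(\ell-e_3),\ \cO(\ell),\ \cO(2\ell-e_1-e_2-e_3)\,;\\[.5ex]
\cO,\ \cO(\ell-e_1),\ \ldots,\ \cO(\ell-e_4),\ \cO(2\ell-e_1-\cdots-e_4),\ F\,.
\end{array}
\end{equation}
The first two are standard. The last two (cf. \cite{Ku,X}) come from $\cO(-\ell),\cO,\cO(\ell)$ by augmentation and one rotation. On $Y_4$ we then mutate $\cO(\ell)$ to the right through $\cO(2\ell-\sum e_i)$. The class $\ell-\sum e_i$ has $h^0=h^2=0$ and $h^1=1$, so the result $F$ is an extension of these two line bundles.

Rotate the collection on $Y$ once, so that it ends with $L=\omega_Y^{-1}$, and augment it to $\tE$. By inspection every $\Delta\in J$ now occurs in a pair of consecutive line bundles $M,\,M(\Delta)$ with $M\cdot\Delta=1$. This gives (\ref{eq:link}).
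\qed

Define the slope of a vector bundle $B$ on $\tE$ as $\mu(B)=c_1(B)\cdot C/\mathrm{rank}\,B$. By (\ref{eq:link}) it is constant on blocks. For an exceptional bundle $B$, Serre duality and the sequence $0\to\omega\to\cO\to\cO_C\to0$ give $\End(B|_C)=\CC$. So $B|_C$ is indecomposable, hence semistable on the elliptic curve $C$. The same sequence gives, in an exceptional collection,
\begin{equation}\label{eq:restrict}
\RHom(B_i,B_j)=\RHom_C(B_i|_C,B_j|_C)\qquad\textrm{for }i<j\,.
\end{equation}
In particular $\Ext^2(B_i,B_j)=0$ for all $i,j$. If $i<j$ and $\mu(B_i)>\mu(B_j)$, only $\Ext^1(B_i,B_j)$ can be non-zero.

\begin{proposition}\label{prop:window}
If Condition \ref{condition E} holds, $\tE$ has a collection compatible with $J$ such that $|\mu(B_i)-\mu(B_j)|<d$ for all $i,j$.
\end{proposition}
\proof
We follow the method of \cite{KO}, moving whole blocks. Start with the collection of Proposition \ref{prop:compatible}. Let $\mathbf{A},\mathbf{B}$ be consecutive blocks with $\mu(\mathbf{A})>\mu(\mathbf{B})$. The right mutation of a bundle $A$ through a bundle $B$ of smaller slope is the universal extension
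$$
0\longrightarrow\Ext^1(A,B)^*\otimes B\longrightarrow A'\longrightarrow A\longrightarrow0\,.
$$
It is a vector bundle with $\mu(B)<\mu(A')\leq\mu(A)$. So mutating all of $\mathbf{A}$ through all of $\mathbf{B}$ yields vector bundles with slopes in $(\mu(\mathbf{B}),\mu(\mathbf{A})]$. Mutation through $\mathbf{B}$ is an exact functor, and by (\ref{eq:orth}) it fixes the sheaves $N_\Delta$ which belong to $\mathbf{A}$. Hence the new collection is compatible with $J$.

In this way we move the first block of minimal slope to the front, and then do the same with the remaining blocks. This sorts the collection by slope, without changing the minimal slope $\mu_-$ and without increasing the maximal slope $\mu_+$. Next we move the blocks of slope $\geq\mu_-+d$ from the end to the front and tensor them with $\omega$. Compatibility and $\mu_-$ are preserved, and the new maximal slope is either $<\mu_-+d$ or equal to $\mu_+-d$. After finitely many repetitions of these two steps we have $\mu_+<\mu_-+d$.
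\qed

\section{The tilting bundle.}\label{section:bundle}

\begin{proposition}\label{prop:surface}
If Condition \ref{condition E} holds, $E$ has a tilting bundle $G$ with
\begin{equation}\label{eq:helix}
\Ext^p(G,G\otimes\omega^{-k})=0\qquad\textrm{for all }p>0\textrm{ and }k\geq0\,.
\end{equation}
\end{proposition}
\proof
Take $(B_1,\ldots,B_r)$ as in Proposition \ref{prop:window} and let $i$ be the first index of a block. Put $P^{(i)}=B_i$ and $n_i=1$. For $j=i,\ldots,r-1$ form the universal extension
$$
0\longrightarrow B_{j+1}^{\oplus n_{j+1}}\longrightarrow P^{(j+1)}\longrightarrow P^{(j)}\longrightarrow0\,,\qquad n_{j+1}:=\dim\Ext^1(P^{(j)},B_{j+1})\,.
$$
As there is no $\Ext^2$ in the collection, induction shows that $\Ext^{>0}(P^{(j)},B_k)=0$ for $k\leq j$. Set $P_i:=P^{(r)}$. Then $\Ext^{>0}(P_i,B_k)=0$ for all $k$.

\emph{Descent.} We claim that $\RHom(P_i,N_\Delta)=0$ for all $\Delta\in J$. Let $\Delta$ link $j$ and $j+1$. If $j<i$, then $j+1<i$ by the choice of $i$, and (\ref{eq:orth}) applies. If $j\geq i$, then (\ref{eq:link})--(\ref{eq:nonorth}) give
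$$
n_{j+1}=\dim\Ext^1(P^{(j)},N_\Delta)=n_j\,,\qquad\chi(P_i,N_\Delta)=n_{j+1}-n_j=0\,.
$$
Moreover $\Ext^{>0}(P_i,N_\Delta)=0$ by (\ref{eq:link}). This proves the claim. It means that $P_i$ is trivial on every $\Delta\in J$. Let $P$ be the sum of the $P_i$ over all blocks. By \cite{KKS} Lemma 2.5 we have $P=\pi^*G$ for a vector bundle $G$ on $E$.

\emph{Vanishing.} Since $E$ has rational singularities, we may check (\ref{eq:helix}) for $P$. It holds for $k=0$, because $P$ is filtered by the $B_j$. For $k\geq1$ and all $a,b$ we have $\mu(B_b)+kd>\mu(B_a)$, so semistability gives $H^1(C,B_a^\vee\otimes B_b\otimes\omega^{-k})=0$. Hence $H^1(C,P^\vee\otimes P\otimes\omega^{-k})=0$. Now (\ref{eq:helix}) follows by induction from $0\to\omega^{1-k}\to\omega^{-k}\to\omega^{-k}|_C\to0$.

\emph{Generation.} Let $F\in D^-(\coh E)$ satisfy $\RHom(G,F)=0$. The complexes $V_j=\RHom(B_j,L\pi^*F)$ are bounded above. The derived dual of $N_\Delta$ is $N_\Delta[-1]$ and $R\pi_*N_\Delta=0$, so $\RHom(N_\Delta,L\pi^*F)=0$ by the projection formula. Thus $V_j$ depends only on the block of $j$. Suppose that some $V_j$ is non-zero, and let $i$ be the first index of the last block where this happens. Then $\RHom(P_i,L\pi^*F)$ is an iterated extension of one or more copies of $V_i$. Its cohomology surjects onto that of $V_i$ in the top non-zero degree of $V_i$. This contradicts $\RHom(G,F)=0$. So all $V_j$ vanish, $L\pi^*F=0$ and $F=0$. Proposition \ref{prop:generation} finishes the proof.
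\qed

\begin{theorem}\label{thm:existence}
Assume Conditions \ref{condition Z} and \ref{condition E}. Then, over an \'etale neighbourhood of $z$, the resolution $X$ has a tilting bundle. In particular $(Z,z)$ has an NCCR.
\end{theorem}
\proof
We work over the henselization of $Z$ at $z$. The support of the closed fibre of $X$ is $E$. The obstructions to extending $G$ over the infinitesimal neighbourhoods of $E$ lie in the groups $\Ext^2(G,G\otimes\omega^{-k})=0$. By Grothendieck's existence theorem and Artin approximation (\cite{A1} \S3) there is a vector bundle $T$ on $X$ with $T|_E=G$.

Let $\mathcal{V}$ be the class of vector bundles $F$ on $X$ with $\Ext^{>0}(G,F|_E)=0$. For $F\in\mathcal{V}$ the $\End(G)$-module $\Hom(G,F|_E)$ is a perfect complex, because $G$ is tilting. So $F|_E$ has a finite left resolution by summands of sums of copies of $G$. Then (\ref{eq:helix}) gives $\Ext^{>0}(G,F|_E\otimes\omega^{-k})=0$ for all $k\geq0$. By the theorem on formal functions
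$$
\Ext^{>0}(T,F)=0\,,\qquad\Ext^{>0}(T,F(-E))=0\,.
$$
Taking $F=T$ we get $\Ext^{>0}(T,T)=0$. For any $F\in\mathcal{V}$ the second equality allows us to lift a basis of $\Hom(G,F|_E)$ to a map $T^{\oplus a}\to F$. This map is surjective on $E$, hence on $X$, and its kernel lies in $\mathcal{V}$. Three such steps give an exact sequence
$$
0\longrightarrow F'\longrightarrow T^{\oplus a_2}\longrightarrow T^{\oplus a_1}\longrightarrow T^{\oplus a_0}\longrightarrow F\longrightarrow0\,.
$$
The fibres of $X\to Z$ have dimension $\leq2$, so $\Ext^3(F,F')=0$. Therefore $F$ is a direct summand of the complex formed by the three middle terms. All high powers of an ample line bundle lie in $\mathcal{V}$, and finitely many of them generate the derived category. So $T$ is tilting. The data involved descend to an \'etale neighbourhood of $z$, and (F2) applies.
\qed

\section{Monodromy.}\label{section:monodromy}

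\begin{theorem}\label{thm:necessity}
Assume Condition \ref{condition Z} and suppose that $(Z,z)$ has an NCCR $\Lambda$. Then $Z_1$ has a projective crepant resolution, and every such resolution satisfies Condition \ref{condition E}. The quiver of $\Lambda$ has $12-d-\sharp J$ nodes.
\end{theorem}
\proof
By (F1) $Z$ has a projective crepant resolution. A $\QQ$-factorial terminalization of $Z_1$ is connected to it by flops over $Z$, and threefold flops preserve smoothness (\cite{KM} Chapter 6). So $Z_1$ has a projective crepant resolution. Let $X$ be any such resolution. By (F1) it carries a tilting complex $T$ with endomorphism algebra $\Lambda$.

\emph{Rationality and the class group.} Let $X_z$ be the fibre over $z$ and write $G_0$ for the Grothendieck group of coherent sheaves. The tilting equivalence respects supports in $Z$. So $G_0(X_z)$ is the free abelian group on the finite set of nodes. The smooth locus $U$ of $E_1$ is an open subset of $X_z$, and $G_0(X_z)$ surjects onto $G_0(U)$ and onto $\Pic(U)$. For a cone over an elliptic curve $\Pic(U)$ is not finitely generated. Hence $E_1$ is rational and $G_0(X_z)=G_0(E)$. The group $G_0(E)$ has the same torsion as $\Cl(E)$ and has rank $2+\mathrm{rank}\,\Cl(E)=12-d-\sharp J$ (\cite{KKS} \S4). It remains to exclude the types $D$ and $E$.

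\emph{Deforming the surface.} Let $B=\CC[[s_1,\ldots,s_{\sharp J}]]$ be the base ring of the product of the semiuniversal deformations of the singular points of $E$. We glue these local deformations to a deformation of $E$ which contains the constant family $C\times\Spec B$. Since $C$ lies in the smooth locus, the obstructions lie in $H^2(E,\Theta_E(-C))$, where $\Theta_E$ is the tangent sheaf. Now $\Theta_E(-C)=\Theta_E\otimes\omega$ is the sheaf of reflexive $1$-forms, and by Serre duality its $H^2$ is dual to its $H^0$. Reflexive forms on a quotient singularity extend to the resolution, and $\tE$ is rational. So the obstructions vanish. As $H^2(E,\cO)=0$, an ample line bundle lifts. We obtain a flat projective family $\cE\to\Spec B$ with closed fibre $E$ which contains $C\times\Spec B$.

Let $W$ be the Weyl group of $J$. By the theorem on simultaneous resolution \cite{Bk,A2,BW} there is a finite Galois cover $\Spec B'\to\Spec B$ with group $W$ over which $\cE$ has a smooth model with closed fibre $\tE$. Let $L$ be the fraction field of $B'$. Specialization identifies $\Pic(\cE_L)$ with $\Pic(\tE)$, and the Galois action becomes the action generated by the reflections
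$$
w_\Delta(x)=x+(x\cdot\Delta)\Delta\,,\qquad\Delta\in J\,.
$$
The surface $\cE_L$ is smooth and geometrically rational. So the Chern character is a $W$-equivariant isomorphism
\begin{equation}\label{eq:G0}
G_0(\cE_L)\otimes\QQ\;\simeq\;\QQ\oplus(\Pic(\tE)\otimes\QQ)\oplus\QQ\,,
\end{equation}
with trivial action on the outer summands.

\emph{Deforming the tilting complex.} Let $\widehat{R}$ be the complete local ring of $Z$ at $z$, put $A_0=\widehat{R}/t$, and let $X_0=X\times_Z\Spec A_0$. By (\ref{eq:divt}), $X_0$ is the union of $E$ and $S$ glued along $C$, where $S$ is now taken over $A_0$. Since $t$ is not a zero divisor on $\Lambda$, the pull-back $T_0$ of $T$ to $X_0$ is tilting.

Put $A=A_0[[s_1,\ldots,s_{\sharp J}]]$ and regard $B$ as a quotient of $A$. Glue $\cE$ and $S\times_{A_0}A$ along their common closed subscheme $C\times\Spec B$. The result $\cX$ is proper over $A$ and flat over $B$, and its fibre over the closed point of $\Spec B$ is $X_0$. Because $\Ext^2(T_0,T_0)=0$, the complex $T_0$ lifts successively to all infinitesimal neighbourhoods of $X_0$ (\cite{Li} \S3). By Grothendieck's existence theorem for perfect complexes (\cite{Lu} \S8.5) it lifts to a perfect complex $\cT$ on $\cX$.

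The complex $\RHom(\cT,\cT)$ has finitely generated cohomology over $A$, and its derived reduction modulo $s_1,\ldots,s_{\sharp J}$ is concentrated in degree $0$. By Nakayama's lemma, applied to one $s_i$ at a time, it is itself concentrated in degree $0$. If $F\in D^-(\coh\cX)$ and $\RHom(\cT,F)=0$, then the derived restriction of $F$ to $X_0$ is orthogonal to $T_0$ and vanishes. All closed points of $\cX$ lie on $X_0$, so $F=0$. By Proposition \ref{prop:generation}, $\cT$ is tilting.

\emph{Permutations.} Make the flat base change from $A$ to the noetherian ring $A\otimes_BL$. Then $\cT_L$ is tilting on $\cX_L$. Let $\mathfrak{n}$ be the kernel of $A\otimes_BL\to L$. The fibre of $\cX_L$ over $\mathfrak{n}$ has support $\cE_L$. Hence $G_0(\cE_L)$ has a basis consisting of the simple $\End(\cT_L)$-modules killed by $\mathfrak{n}$. Since $\cT$ is defined over $B$, \emph{the group $W$ permutes this basis}.

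By (\ref{eq:G0}) the fixed space of each $w_\Delta$ has codimension $1$. A permutation with this property is a transposition. If $E$ had a singular point of type $D$ or $E$, then $J$ would contain three disjoint curves $\Delta_1,\Delta_2,\Delta_3$ which all meet a fourth curve $\Delta_0$. The transpositions $w_{\Delta_1},w_{\Delta_2},w_{\Delta_3}$ are distinct and commute, so they move three disjoint pairs. None of them commutes with $w_{\Delta_0}$, so each of these pairs meets the pair moved by $w_{\Delta_0}$. That is impossible.
\qed

\section{Examples.}\label{section:example}
Every del Pezzo surface $E$ of degree $d\geq3$ with Du Val singularities occurs above, with $X=Z_1$. Indeed, since there are no local-to-global obstructions, $E$ is the fibre $\{s=0\}$ of a projective family $\cE$ of del Pezzo surfaces over a smooth affine curve, with $\cE$ smooth. Choose a section $h$ of $\omega_\cE^{-1}$ which is non-zero at the singular points of $E$, and view it as a function on the total space of $\omega_\cE$. Let
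$$
X=\{\,s=h\,\}\;\subset\;\mathrm{Tot}(\omega_\cE)\,.
$$
Then $X$ meets the zero section in $E$ and is smooth along $E$, and the normal bundle of $E$ in $X$ is $\omega$. The image $Z$ of $X$ in the relative anticanonical cone of $\cE$ has an isolated Gorenstein singularity $z$, and $X\to Z$ is a crepant resolution near $z$. The maximal ideal of $z$ is generated by anticanonical sections and pulls back to $\cO_X(-E)$. A general one cuts out a smooth elliptic curve on $E$. So Condition \ref{condition Z} holds and $X=Z_1$. As $H^1(E,\omega^{-k})=H^2(E,\omega^{-k})=0$ for $k\geq0$, the class group of the complete local ring is
\begin{equation}\label{eq:class}
\Cl(\widehat{R})=\Pic(E)/\ZZ\,\omega\,.
\end{equation}

For $d=6$ and $E$ smooth one has a quiver with six nodes, as for the toric \emph{Del Pezzo $3$} singularity which is the example in \cite{S}. Now let $E=\PP(1,2,3)$, the sextic with singularities $A_1+A_2$. The third collection in (\ref{eq:list}) has three blocks, of lengths $1,3,2$ and slopes $0,2,3$. No mutation is needed, and Section \ref{section:bundle} produces a tilting bundle with three summands, of ranks $1,3,2$. For $d=5$ take the quintic del Pezzo surface with an $A_4$ singularity. In both cases $\ZZ J$ is the whole orthogonal complement of $C$ in $\Pic(\tE)$. So $\Cl(E)$ is torsion free and $\Pic(E)=\ZZ\,\omega$. Theorem \ref{thm:existence} and (\ref{eq:class}) now give:

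\begin{corollary}\label{cor:factorial}
There are isolated rational Gorenstein threefold singularities, of multiplicities $5$ and $6$, which have a factorial complete local ring and which have an NCCR. Their quivers have three nodes.
\end{corollary}

The same construction for $d=4$ and $d=3$ uses the surfaces with a $D_5$ or an $E_6$ singularity. It again gives factorial singularities with a crepant resolution, but by Theorem \ref{thm:necessity} these have no NCCR.

Finally let $f_3$ and $f_4$ be a cubic and a quartic form in four variables. Suppose that the cubic surface $E=\{f_3=0\}$ has Du Val singularities and that $f_4$ does not vanish at these. Then one blow-up resolves $\{f_3+f_4=0\}$ crepantly at the origin, with exceptional surface $E$. Of the twenty singularity types of such cubic surfaces, three involve $D$ or $E$ and four have torsion in the class group (see \cite{Bt}). Thus (\ref{eq:main}) gives:

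\begin{corollary}\label{cor:cubic}
The singularity $f_3+f_4=0$ has an NCCR if and only if the singularity type of $E$ is none of
$$
D_4\,,\quad D_5\,,\quad E_6\,,\quad 4A_1\,,\quad A_3+2A_1\,,\quad A_5+A_1\,,\quad 3A_2\,.
$$
\end{corollary}

For $D_4$, $D_5$, $4A_1$ and $A_3+2A_1$ the group (\ref{eq:class}) is infinite, so the failure is not explained by factoriality. The case $3A_2$ shows how delicate the toric correspondence is. The orbifold $xyz=w^3$ has its McKay quiver. The singularity $xyz=w^3+x^4+y^4+z^4$ has the same tangent cone and has a crepant resolution, but it has no NCCR.

\begin{thebibliography}{KKS}

\bibitem[A1]{A1} M. Artin, \textit{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).

\bibitem[A2]{A2} M. Artin, \textit{Algebraic construction of Brieskorn's resolutions}, J. Algebra 29 (1974).

\bibitem[AB]{AB} A. Auel, M. Bernardara, \textit{Semiorthogonal decompositions and birational geometry of del Pezzo surfaces over arbitrary fields}, arXiv:1511.07576.

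\bibitem[Bo]{Bo} P. Bousseau, \textit{Geometric helices on del Pezzo surfaces from tilting}, arXiv:2603.22065.

\bibitem[Bri]{Bri} T. Bridgeland, \textit{Flops and derived categories}, Invent. Math. 147 (2002).

\bibitem[Bk]{Bk} E. Brieskorn, \textit{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens, Nice 1970.

\bibitem[Bt]{Bt} M. Bright, \textit{Brauer groups of singular del Pezzo surfaces}, arXiv:1201.4299.

\bibitem[Bro]{Bro} N. Broomhead, \textit{Dimer models and Calabi-Yau algebras}, Mem. Amer. Math. Soc. 215 (2012).

\bibitem[BW]{BW} D. Burns, J. Wahl, \textit{Local contributions to global deformations of surfaces}, Invent. Math. 26 (1974).

\bibitem[D]{D} H. Dao, \textit{Remarks on non-commutative crepant resolutions of complete intersections}, Adv. Math. 224 (2010).

\bibitem[HW]{HW} F. Hidaka, K. Watanabe, \textit{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. 4 (1981).

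\bibitem[HP]{HP} L. Hille, M. Perling, \textit{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014).

\bibitem[HPl]{HPl} L. Hille, D. Ploog, \textit{Tilting chains of negative curves on rational surfaces}, Nagoya Math. J. 235 (2019).

\bibitem[IW]{IW} O. Iyama, M. Wemyss, \textit{Singular derived categories of $\QQ$-factorial terminalizations and maximal modification algebras}, Adv. Math. 261 (2014).

\bibitem[KKS]{KKS} J. Karmazyn, A. Kuznetsov, E. Shinder, \textit{Derived categories of singular surfaces}, J. Eur. Math. Soc. 24 (2022); arXiv:1809.10628.

\bibitem[Ka]{Ka} Y. Kawamata, \textit{On multi-pointed non-commutative deformations and Calabi-Yau threefolds}, Compos. Math. 154 (2018).

\bibitem[KK]{KK} B. Keller, H. Krause, \textit{Tilting preserves finite global dimension}, C. R. Math. Acad. Sci. Paris 358 (2020).

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

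\bibitem[KO]{KO} S. Kuleshov, D. Orlov, \textit{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. 44 (1995).

\bibitem[Ku]{Ku} A. Kuznetsov, \textit{Derived categories of families of sextic del Pezzo surfaces}, arXiv:1708.00522.

\bibitem[Li]{Li} M. Lieblich, \textit{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).

\bibitem[Lu]{Lu} J. Lurie, \textit{Spectral algebraic geometry}, 2018.

\bibitem[NV]{NV} A. Nordskova, M. Van den Bergh, \textit{NCCRs of cones over del Pezzo surfaces}, arXiv:2604.11319.

\bibitem[R]{R} M. Reid, \textit{Canonical 3-folds}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980.

\bibitem[S]{S} J. Stienstra, \textit{Chow forms, Chow quotients and quivers with superpotential}, arXiv:0803.3908.

\bibitem[V1]{V1} M. Van den Bergh, \textit{Non-commutative crepant resolutions}, The legacy of Niels Henrik Abel, Springer, 2004.

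\bibitem[V2]{V2} M. Van den Bergh, \textit{Calabi-Yau algebras and superpotentials}, Selecta Math. 21 (2015).

\bibitem[V3]{V3} M. Van den Bergh, \textit{Non-commutative crepant resolutions, an overview}, arXiv:2207.09703.

\bibitem[X]{X} F. Xie, \textit{Derived categories of quintic del Pezzo fibrations}, arXiv:1910.09238.

\end{thebibliography}

\end{document}
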